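# Collusion-Proof Combinatorial Auctions in Large Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

When bidders can make side payments, the only auctions that resist collusion are essentially those that fix their prices in advance. Goldberg and Hartline (2005) showed that, for single-parameter bidders, this barrier can be avoided by asking for collusion resistance with high probability. We show that it can also be avoided for bidders with arbitrary combinatorial valuations, and we determine nearly the exact supply needed.

Suppose each good has $B$ copies and each bidder receives at most $d$ goods. For $\delta\le\varepsilon$ and $B=\widetilde\Omega(t\sqrt d/(\varepsilon\delta))$, we give a prior-free, universally truthful auction that obtains a $1-\varepsilon$ fraction of the optimal welfare. With probability $1-\delta$, no coalition of at most $t$ bidders can gain anything by misreporting, even if it knows all other bids and the auction's random coins. The supply bound does not depend on the number of bidders.

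We prove two impossibility results. Supply $\Omega(t/(\varepsilon\delta))$ is necessary even for one good. Supply $\widetilde\Omega(t\sqrt d/(\varepsilon\delta))$ is necessary if, as in our auction, the protection holds whatever the colluders' own values are.

## 1 Introduction

Combinatorial auctions sell bundles of goods to bidders who may regard those goods as substitutes, complements, or both. The VCG mechanism allocates the goods efficiently and makes honesty optimal for every bidder acting alone. It offers no such guarantee for two bidders who can pay each other.

For example, sell $B$ identical items at the $(B+1)$st highest bid. The highest loser can lower her bid at no cost, which lowers the price for every winner, and any winner would pay her to do so. This deviation is available whenever the two highest losing bids differ, however large the market is.

The problem is not specific to VCG. Schummer (2000) and Goldberg and Hartline (2005) show that exact immunity to such deals leaves a bidder essentially no influence on anybody else's utility. Prices then cannot respond to demand, and efficient allocation without a prior is hopeless.

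**Prior approaches to side payments.** Two relaxations let prices respond to demand while bidders still simply report their values.

- **Small gains.** A coalition may profit, but only slightly. Differential privacy gives guarantees of this kind in very general environments (McSherry and Talwar, 2007). Honest bidding need not be optimal in the resulting mechanisms.
- **No gains, with high probability.** Outside an event of probability $\delta$, no coalition of at most $t$ bidders can profit at all. Goldberg and Hartline (2005) introduced this notion and designed approximately efficient auctions that satisfy it.

The constructions for the second notion are for bidders described by a single number. To our knowledge, two questions have remained open since that work. Can the guarantee be combined with near-optimal welfare for multi-parameter bidders? How large must the market be, even for a single good? We answer the first question affirmatively and the second up to a logarithmic factor.

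**Prices that no coalition can move.** Our auction looks for prices that approximately clear the market and that no $t$ bidders can change. We start from a noisy price-adjustment process, which makes the *distribution* of prices insensitive to any few bidders. This is not enough, because a coalition that sees the coins can search a continuum of misreports for one that moves the *realized* prices.

We handle this in two steps. First, we couple the runs of the process so that, with high probability, the realized prices survive every *deletion* of at most $2t$ bidders. Second, we offer a bidder prices only when a large set of other bidders certifies them. The bidders outside a coalition always form such a set, so the coalition's reports never need to be analyzed.

**The cost of collusion proofness.** Our lower bounds apply the envelope argument twice: once to a group of bidders, and once to that group together with some bystanders. Subtracting the two shows that the group can barely affect the bystanders. Efficiency, however, requires the bystanders to absorb whatever supply the others leave. These requirements conflict unless the market contains many groups.

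**Results and Paper Structure.** Let there be $m$ goods with $B$ copies each, bundles of size at most $d$, and values at most $H$. Taking $d=m$ gives general combinatorial auctions, and $d=1$ gives unit-demand bidders. After preliminaries in Section 2:

- Section 3 defines collusion proofness with high probability, and a uniform version that holds for all values of the colluders at once.
- Section 4 gives an auction that satisfies both when $\delta\le\varepsilon$ and $B\ge 1280\,t\sqrt d\,\ln(3mBH)/(\varepsilon\delta)$ (Theorem 4.2).
- Section 5 shows that the original notion requires $B=\Omega(t/(\varepsilon\delta))$ (Theorem 5.2). The uniform notion requires $B=\Omega\big(t\sqrt d/(\varepsilon\delta\sqrt{\ln(1/\delta)})\big)$ (Theorem 5.4).

The bounds match up to logarithmic factors for the uniform notion and every $d$, and for the original notion and every constant $d$. We do not determine whether the original notion also requires the factor $\sqrt d$. Our auction is not computationally efficient.

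### 1.1 Related work

**Collusion in auctions.** The closest work is that of Goldberg and Hartline (2005), whose auctions rest on randomized *consensus estimates*. Archer et al. (2003) study truthfulness with high probability for single-parameter bidders in combinatorial auctions. Ha and Hartline (2012) introduce *cross-checking*, which keeps a consensus mechanism truthful and feasible when consensus fails. Our certificates extend cross-checking from individual bidders to coalitions.

Other approaches change the model. Che and Kim (2006) use a common prior, Chen and Micali (2012) let bidders report their coalitions, and Kudva et al. (2025) use predictions of who is colluding.

**Privacy and stability.** Our price process is a variant of the private dual algorithms of Hsu et al. (2016) and Huang and Zhu (2018). The latter solve packing problems up to additive error with supply proportional to $\sqrt m$. They prove a matching bound for private algorithms by reduction from counting queries, and our instance for Theorem 5.4 follows that idea. Its analysis uses the fingerprinting method (Bun et al., 2014; Dwork et al., 2015).

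Our coupling is standard correlated sampling (Broder, 1997; Kleinberg and Tardos, 2002), which also connects privacy to replicability (Bun et al., 2023; Kalavasis et al., 2023). Those results compare two runs on inputs chosen independently of the coins. We need stability against all deviations at once. Kohli and Laskowski (2023) use large stable subsets, similar to our certificates, to make black-box computations private.

**Envelope arguments for coalitions.** Comparing an individual's incentive constraints with a coalition's underlies the impossibility results of Schummer (2000) and Goldberg and Hartline (2005). For blockchain fees, Chung and Shi (2023) use this comparison to show that the miner earns nothing. Ganesh et al. (2024) apply the payment identity to both a user and a user–miner cartel to show that the miner's expected revenue is constant. Lemma 5.1 is a quantitative form of this technique that tolerates profiles at which the constraints fail.

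## 2 Preliminaries

### 2.1 Combinatorial Auctions

There are $n$ bidders and $m$ goods, each with $B$ copies. For a fixed $1\le d\le m$, a *bundle* is a vector $x\in\{0,1\}^m$ with at most $d$ ones. A *valuation* is any function from bundles to $[0,H]$ that assigns $0$ to the empty bundle, where $H\ge1$.

A *mechanism* draws coins $\omega$ independently of the reports. It maps a profile $v=(v_1,\dots,v_n)$ to bundles $x_i(v;\omega)$ and payments $P_i(v;\omega)$. We always require feasibility, individual rationality and nonnegative payments:
$$\sum_i x_i(v;\omega)\le B\mathbf 1,\qquad 0\le P_i(v;\omega)\le v_i(x_i(v;\omega)).$$
Write $u_i(v;\omega)=v_i(x_i(v;\omega))-P_i(v;\omega)$. A mechanism is *universally truthful* if, for every $\omega$, truthful reporting is a dominant strategy for each bidder. Mechanisms are Borel maps and the coin space is standard Borel, so all events below are universally measurable.

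Let $\mathrm{OPT}(v)$ be the maximum welfare of a feasible allocation. A mechanism is *$(1-\varepsilon)$-efficient* if its expected welfare is at least $(1-\varepsilon)\mathrm{OPT}(v)$ whenever $\mathrm{OPT}(v)\ge1$. The last condition only fixes the unit in which $H$ is measured.

Let $\mathrm{LP}(v)\ge\mathrm{OPT}(v)$ be the maximum expected welfare when each bidder receives a lottery over bundles and supply is respected in expectation.

For item prices $p\in\mathbb R^m_{\ge0}$, let $\chi_i(p)$ be a bundle maximizing $v_i(x)-\langle p,x\rangle$, with ties broken in a fixed order. For $S\subseteq[n]$, let $D_S(p)=\sum_{i\in S}\chi_i(p)$, and let $D=D_{[n]}$.

### 2.2 Probabilistic Tools

We use three standard facts.

- **Doob's inequality.** A nonnegative submartingale satisfies $\mathbb E[\max_{r\le T}X_r^2]\le4\,\mathbb E[X_T^2]$.
- **Hoeffding's lemma.** A mean-zero variable $X$ with range of length $c$ satisfies $\mathbb Ee^{\lambda X}\le e^{\lambda^2c^2/8}$.
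- **Gradients on a coincidence set.** Two finite convex functions on $\mathbb R^d$ are differentiable, with equal gradients, at almost every point where their values agree. This follows from Evans and Gariepy (1992, §3.1).

We also use correlated sampling in the following form. Let $g\ge0$ be integrable on a Euclidean space. Draw an infinite sequence of independent points $(y,z)$, uniform in the region $\{0<z\le g(y)\}$. For a probability density $f\le g$, let $\mathsf{Sample}(f)$ be the $y$-coordinate of the first point with $z\le f(y)$, or $\bot$ if there is none.

**Lemma 2.1.** *$\mathsf{Sample}(f)$ has density $f$. For a finite family of densities $f_S\le g$, all the samples $\mathsf{Sample}(f_S)$ are equal and different from $\bot$ with probability at least $\int\min_Sf_S\,\big/\int\max_Sf_S$.*

*Proof.* The first point to land in a region of positive measure is uniform in that region. This gives the first claim. For the second, consider the first point below the graph of $\max_Sf_S$. With the stated probability it is also below the graph of $\min_Sf_S$, and then every $f_S$ selects it. ∎

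## 3 Collusion Proofness Definitions

A coalition that can make side payments maximizes the sum of its members' utilities. It may transfer money, but not goods.

**Definition 3.1 (Deterrence).** A coalition $C\subseteq[n]$ is *deterred* at $(v,\omega)$ if, for all reports $\tilde v_C$,
$$\sum_{i\in C}u_i(v;\omega)\ \ge\ \sum_{i\in C}\Big[v_i\big(x_i(\tilde v_C,v_{-C};\omega)\big)-P_i(\tilde v_C,v_{-C};\omega)\Big].$$

The deviation may depend on the other bidders' values and on the coins. The next definition is the notion of $t$-truthfulness with high probability of Goldberg and Hartline (2005), stated for general valuations.

**Definition 3.2 (Collusion Proofness).** A mechanism is *$(t,\delta)$-collusion proof* if, for every profile $v$, with probability at least $1-\delta$ every coalition of size at most $t$ is deterred at $(v,\omega)$.

If a coalition cannot move its prices, it is deterred no matter what its members' values are. Our second definition records this stronger conclusion.

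**Definition 3.3 (Uniform Collusion Proofness).** The coins $\omega$ *protect* $v$ if every coalition $C$ of size at most $t$ is deterred at $((w_C,v_{-C}),\omega)$ for all valuations $w_C$. A mechanism is *uniformly $(t,\delta)$-collusion proof* if every profile is protected with probability at least $1-\delta$.

**Remark 3.4.** In both definitions, one event covers all coalitions. Protecting each fixed coalition separately is weaker. For instance, an auction that learns prices from a small random sample protects any fixed coalition with high probability, but a sampled bidder can typically be bribed.

## 4 The Certified-Price Auction

Fix $t\ge1$ and $0<\delta\le\varepsilon<1$. Throughout this section, assume
$$B\ \ge\ \frac{1280\,t\sqrt d\,L}{\varepsilon\delta},\qquad\text{where }L=\ln(3mBH).\tag{1}$$
Set
$$K=\frac{\varepsilon B}{16},\qquad \sigma=\frac{80\,t\sqrt{dL}}{\delta},\qquad\gamma=\frac LK,\qquad T=(n+B)^2.$$
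Here $K$ is the unit of supply that we hold in reserve, $\sigma$ is the noise level, $\gamma$ is the rate of price adjustment, and $T$ is the number of rounds.

Since $L>1$, assumption (1) gives $B\ge1280$, and hence $L>7$. It also gives $K\ge\sigma\sqrt L$. Using $\delta\le\varepsilon$, we get $K^2\ge K\cdot80L/\delta\ge5LB$. Therefore
$$\gamma\sigma^2\le K,\qquad \gamma B\le K,\qquad 1/B\le\gamma\le1,\qquad \sigma\le K,\qquad t+1\le K.\tag{2}$$

### 4.1 The Mechanism

A *transcript* is a sequence $y=(y_1,\dots,y_T)$ of vectors in $\mathbb R^m$. It determines prices $p_1(y),\dots,p_T(y)$ through
$$p_{1,\ell}=\frac1{mB},\qquad p_{r+1,\ell}=p_{r,\ell}\exp\Big(\frac\gamma T\big(y_{r,\ell}-(B-7K)\big)\Big).$$
For $S\subseteq[n]$, let $f_S$ be the density of the transcript generated by
$$y_r=D_S(p_r)+\sigma\sqrt T\,\xi_r,$$
where the $\xi_r$ are independent standard Gaussian vectors. In words, each price rises when the noisy demand of $S$ exceeds $B-7K$, and falls otherwise.

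Let $\psi$ be the density of $\mathcal N(0,\sigma^2T)$. Whatever the valuations, $f_S$ is bounded by the integrable function $g(y)=\prod_{r,\ell}\max_{0\le z\le n}\psi(y_{r,\ell}-z)$.

**Definition 4.1 (Certified-Price Auction).** The coins are the point sequence of Lemma 2.1 for this $g$, together with independent uniform rounds $\tau_1,\dots,\tau_n\in[T]$. Given the reports, the auction proceeds as follows.

1. For every $S\subseteq[n]$, let $Y_S=\mathsf{Sample}(f_S)$.
2. Call $S$ a *certificate* for a transcript $y$ if:
   - $|S|\ge n-t$;
   - $Y_{S'}=y$ for every $S'\subseteq S$ with $|S'|\ge n-2t$; and
   - $\sum_{i\in S}\chi_i(p_{\tau_i}(y))\le(B-t)\mathbf 1$.
3. If some certificate for some $y$ does not contain bidder $i$, then $i$ buys $\chi_i(p_{\tau_i}(y))$ at the prices $p_{\tau_i}(y)$. Otherwise $i$ receives nothing and pays nothing.

**Theorem 4.2.** *Under (1), for any number of bidders, the Certified-Price Auction is feasible, universally truthful, uniformly $(t,\delta)$-collusion proof, and $(1-\varepsilon)$-efficient.*

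We first reduce the theorem to properties of the price process, and then establish those properties.

### 4.2 Certificates Imply Collusion Proofness

Fix a profile $v$, and write $Y=Y_{[n]}$. Let $\widehat D=\sum_i\chi_i(p_{\tau_i}(Y))$ be the total demand when each bidder faces the prices of her own round. Let $\widehat W$ be the total value of these bundles. Define the event
$$\mathcal E:\qquad Y_S=Y\neq\bot\ \text{ for all }S\text{ with }|S|\ge n-2t,\quad\text{and}\quad\widehat D\le(B-t)\mathbf 1.$$

**Lemma 4.3.** *The auction is well defined, feasible, individually rational and universally truthful. On $\mathcal E$, the profile $v$ is protected and the auction's welfare is $\widehat W$.*

*Proof.* Let $S$ and $\tilde S$ be certificates at the same reports. Then $|S\cap\tilde S|\ge n-2t$, so both certify $Y_{S\cap\tilde S}$. Hence at most one transcript is certified, and step 3 is unambiguous.

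If there is no certificate, nothing is sold. Otherwise, fix a certificate $S$. Its members buy at most $B-t$ copies of each good. The at most $t$ other bidders buy at most one copy each. This proves feasibility.

Whether $S$ is a certificate depends only on the coins and the reports of $S$. So a bidder's report affects neither whether she receives an offer nor its prices. She gets her favorite bundle at those prices, which proves truthfulness and individual rationality.

Now suppose $\mathcal E$ holds and $|C|\le t$. Then $[n]\setminus C$ is a certificate for $Y$, whatever $C$ reports. Each $i\in C$ therefore faces the prices $p_{\tau_i}(Y)$ under every joint report of $C$. Whatever the members' true valuations are, truthful reporting maximizes each member's utility, and hence the sum. Taking $C=\{i\}$ shows that every bidder is served at $v$. ∎

### 4.3 The Prices Approximately Clear the Market

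In this subsection and the next, $Y$ has density $f_{[n]}$, and $p_r$ and $\xi_r$ are its prices and noise vectors. Let $\overline D=\frac1T\sum_rD(p_r)$ be the average demand.

**Lemma 4.4.** *We have $\mathbb E\overline D_\ell\le B$ for every good $\ell$. Moreover,*
$$\Pr\big[\widehat D\not\le(B-t)\mathbf 1\big]\le\frac\delta8\qquad\text{and}\qquad\frac1B\sum_\ell\mathbb E(\widehat D_\ell-B)^+\le\frac\delta8.$$

*Proof.* Fix $\ell$, and let
$$Z=\max_{0\le r\le T}\Big(-\frac\sigma{\sqrt T}\sum_{s\le r}\xi_{s,\ell}\Big).$$
Let $r\le T$ be the last round with $p_{r,\ell}\le H$. It exists because $p_{1,\ell}\le H$. The price rule gives
$$\frac1T\sum_{s<r}\big(Y_{s,\ell}-(B-7K)\big)\le\frac{\ln(mBH)}\gamma\le K.$$
Hence the rounds before $r$ contribute at most $B-6K+Z$ to $\overline D_\ell$. Round $r$ contributes at most $n/T\le1$. In later rounds the price exceeds $H$, so nobody demands the good. Thus
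$$\overline D_\ell\le A+Z,\qquad\text{where }A=B-6K+1.$$

Apply Doob's inequality to the absolute value of the partial sums in the definition of $Z$, and to their exponentials. Using (2) and $\gamma K=L$, we get
$$\mathbb EZ\le2\sigma\le2K,\qquad\mathbb Ee^{2\gamma Z}\le4e^{2\gamma^2\sigma^2}\le4e^{2L}.$$
The first bound gives $\mathbb E\overline D_\ell\le B$.

Given $Y$, the variable $\widehat D_\ell$ is a sum of independent Bernoulli variables with total mean $\overline D_\ell$. Since $e^\gamma-1\le\gamma+\gamma^2$ and $\gamma A\le K$,
$$\mathbb Ee^{\gamma\widehat D_\ell}\le\mathbb Ee^{(\gamma+\gamma^2)(A+Z)}\le4e^{\gamma(A+K)+2L}=4e^{\gamma(B-3K+1)}\le4e^{\gamma(B-t)-2L}.$$
Summing over goods,
$$\sum_\ell\mathbb Ee^{\gamma(\widehat D_\ell-B+t)}\le4me^{-2L}\le\frac1{B^2}\le\frac\delta8.$$
Markov's inequality gives the probability bound. The last bound follows from $z^+\le e^{\gamma z}/\gamma$ and $\gamma B\ge1$. ∎

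Next we bound welfare. The idea is that prices stay positive, so they cannot keep falling, and little value can be left in unsold copies.

**Lemma 4.5.** *If $\mathrm{LP}(v)\ge1$, then $\mathbb E\widehat W\ge(1-9\varepsilon/16)\,\mathrm{LP}(v)$.*

*Proof.* Let $\beta=1-\varepsilon/2$, so that $\beta B=B-8K$. Let $W(p)=\sum_iv_i(\chi_i(p))$.

At any prices $p$, a bidder's utility is nonnegative and at least her expected utility from her lottery in the optimal fractional allocation. It is therefore at least $\beta$ times the latter. Summing over bidders and rearranging,
$$W(p)\ \ge\ \beta\,\mathrm{LP}(v)+\langle p,\,D(p)-\beta B\mathbf 1\rangle.\tag{3}$$

Extend the price rule to round $T+1$. Conditional on the rounds before $r$, the expectation of $p_{r+1,\ell}/p_{r,\ell}$ is
$$\exp\Big(\frac\gamma T\Big(D_\ell(p_r)-B+7K+\frac{\gamma\sigma^2}2\Big)\Big)\le e^a,\qquad\text{where }a=\frac\gamma T\big(D_\ell(p_r)-B+7.5K\big).$$
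We have $|a|\le\gamma(n+B)/T\le1$ and $a^2\le\gamma/T$. Since $K\ge2$,
$$e^a\le1+a+a^2\le1+\frac\gamma T\big(D_\ell(p_r)-\beta B\big).$$
All prices have finite expectation. Multiplying by $p_{r,\ell}$ and summing over rounds and goods gives
$$0\le\mathbb E\|p_{T+1}\|_1\le\frac1B+\frac\gamma T\sum_{r=1}^T\mathbb E\langle p_r,\,D(p_r)-\beta B\mathbf 1\rangle.$$

Averaged over the rounds, the last term of (3) thus has expectation at least $-1/(\gamma B)\ge-\varepsilon/16$. The lemma follows because $\mathbb E\widehat W=\frac1T\sum_r\mathbb EW(p_r)$. ∎

### 4.4 The Prices Survive All Small Deletions

A union bound over deleted sets would introduce a dependence on $n$. We instead use the fact that the random part of the log-likelihood ratio is additive over the deleted bidders. It then suffices to control the most influential single bidder.

**Lemma 4.6.** *With probability at least $1-\delta/8$, we have $Y_S=Y\ne\bot$ for all $S$ with $|S|\ge n-2t$.*

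*Proof.* Let $\rho=d/\sigma^2$. For each bidder $i$, define
$$M_i=\frac1{\sigma\sqrt T}\sum_r\langle\xi_r,\chi_i(p_r)\rangle,\qquad V_i=\frac1{\sigma^2T}\sum_r\|\chi_i(p_r)\|_2^2\le\rho.$$
Let $M=\max_i|M_i|$. Prices are the same function of the transcript under every $f_S$. So, for any set $R$ of at most $2t$ bidders,
$$\ln\frac{f_{[n]\setminus R}(Y)}{f_{[n]}(Y)}=-\sum_{i\in R}M_i-\frac1{2\sigma^2T}\sum_r\|D_R(p_r)\|_2^2\ \in\ \big[-2tM-2t^2\rho,\ 2tM\big].$$
Taking the maximum and minimum over $|S|\ge n-2t$, and using Jensen's inequality for the minimum,
$$\int\max_Sf_S\le\mathbb Ee^{2tM},\qquad\int\min_Sf_S\ge\frac{e^{-2t^2\rho}}{\mathbb Ee^{2tM}}.$$
By Lemma 2.1 and $e^{-z}\ge1-z$, the failure probability is at most
$$2t^2\rho+2\ln\mathbb Ee^{2tM}.\tag{4}$$

Let $\theta=\sqrt{2L/\rho}$, and note that $\theta\ge2t$. Since $\chi_i(p_r)$ is determined by $\xi_1,\dots,\xi_{r-1}$, we have $\mathbb Ee^{\pm\theta M_i-\theta^2V_i/2}=1$. Together with $\theta^2V_i/2\le L$, this gives
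$$\mathbb E[\cosh(\theta M_i)-1]\le e^L\,\mathbb E\big[(\cosh(\theta M_i)-1)e^{-\theta^2V_i/2}\big]=e^L\,\mathbb E\big[1-e^{-\theta^2V_i/2}\big]\le\frac{e^L\theta^2}2\,\mathbb EV_i.$$
Bundles are $0$–$1$ vectors, so $\sum_iV_i=\sum_\ell\overline D_\ell/\sigma^2$. By Lemma 4.4, $\sum_i\mathbb EV_i\le mB/\sigma^2\le\rho e^L$. Hence
$$\mathbb Ee^{\theta M}\le2+2\sum_i\mathbb E[\cosh(\theta M_i)-1]\le2+2Le^{2L}\le e^{3L}.$$

Jensen's inequality now gives $\ln\mathbb Ee^{2tM}\le(2t/\theta)\cdot3L=6t\sqrt{\rho L/2}$. Since $\sqrt{\rho L}=\delta/(80t)$, the bound (4) is at most
$$\frac{\delta^2}{3200L}+\frac{12\,\delta}{80\sqrt2}\le\frac\delta8.\qquad∎$$

*Proof of Theorem 4.2.* Lemmas 4.4 and 4.6 give $\Pr[\mathcal E]\ge1-\delta/4$. By Lemma 4.3, only efficiency remains.

Scaling the bundles counted in $\widehat W$ down to a feasible fractional allocation shows that
$$\widehat W\le\mathrm{LP}(v)\Big(1+\frac1B\sum_\ell(\widehat D_\ell-B)^+\Big).$$
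By Lemma 4.4, $\mathbb E[\widehat W\,\mathbf 1_{\mathcal E^c}]\le(\delta/4+\delta/8)\,\mathrm{LP}(v)$. By Lemma 4.5, the auction's expected welfare is at least
$$\mathbb E[\widehat W\,\mathbf 1_{\mathcal E}]\ge\Big(1-\frac{9\varepsilon}{16}-\frac{3\delta}8\Big)\mathrm{LP}(v)\ge(1-\varepsilon)\,\mathrm{OPT}(v).\qquad∎$$

## 5 Impossibility Results

In this section, $t\ge2$, $0<\varepsilon,\delta\le1/100$, and $n\ge2B$. We use only additive valuations, identified with vectors of item values, and we do not assume universal truthfulness.

We first bound the effect of a group on bystanders. We then apply the bound to one good, and finally to $d$ goods.

### 5.1 Deterrence Limits a Group's Effect on Others

Fix the coins, disjoint sets of bidders $I$ and $J$, and the valuations of everyone outside $I$. Let $a$ and $a'$ be additive valuations. Let $v(s)$ be the profile in which every member of $I$ has valuation $(1-s)a+sa'$, and let $F(s)=\sum_{j\in J}u_j(v(s))$.

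**Lemma 5.1.** *Suppose $I$ and $I\cup J$ are both deterred at $v(s)$ for every $s$ in a finite set $\Sigma\subseteq[0,1]$ containing $0$ and $1$. If consecutive points of $\Sigma$ are at most $h$ apart, then*
$$|F(1)-F(0)|\le h\,|I|\,\|a'-a\|_1.$$

*Proof.* Let $X(s)=\sum_{i\in I}\langle a'-a,\,x_i(v(s))\rangle$. For $C\in\{I,I\cup J\}$, let $U_C(s)$ be the total utility of $C$ at $v(s)$.

Take consecutive points $s<s'$ of $\Sigma$. At either profile, $C$ can report the other one. Deterrence gives
$$(s'-s)X(s)\le U_C(s')-U_C(s)\le(s'-s)X(s').$$
These bounds are the same for both choices of $C$, and $F=U_{I\cup J}-U_I$. Hence $X(s')\ge X(s)$ and
$$|F(s')-F(s)|\le h\,\big(X(s')-X(s)\big).$$
Sum over consecutive pairs and use $X(1)-X(0)\le|I|\,\|a'-a\|_1$. ∎

Both lower bounds use the same market. Set
$$k=\min\{\lfloor t/2\rfloor,\lceil48\varepsilon B\rceil\},\qquad N=\lceil48\varepsilon B/k\rceil,\qquad b=Nk\ \ge\ 48\varepsilon B.$$
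If $N=1$, then $b\le\lceil48\varepsilon B\rceil\le B$. If $N\ge2$, then $k<48\varepsilon B$, so $k=\lfloor t/2\rfloor\ge t/3$ and $b\le96\varepsilon B\le B$. In particular,
$$N\ge2\quad\Longrightarrow\quad B\ge\frac{Nt}{288\,\varepsilon}.\tag{5}$$

Some goods are *relevant*, and everyone values the others at zero. There are three kinds of bidders.

- $B-b$ *anchors* value every relevant good at $3$.
- $N$ *groups* have $k$ bidders each. The members of a group share one valuation, with item values in $[0,3]$.
- $b$ *probes* have values in $[1,2]$ for the relevant goods.

Any remaining bidders have value zero. Every such profile has $\mathrm{OPT}\ge1$, and $\mathrm{OPT}$ is at most $3B$ times the number of relevant goods.

### 5.2 Collusion Proofness Requires Supply $\Omega(t/(\varepsilon\delta))$

The first bound holds even under the weaker requirement discussed in Remark 3.4.

**Theorem 5.2.** *Let $H\ge3$. Suppose a mechanism is $(1-\varepsilon)$-efficient, and that at every profile each coalition of size at most $t$ is deterred with probability at least $1-\delta$. Then*
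$$B\ge\frac{t}{20000\,\varepsilon\delta}.$$

*Proof.* Let one good be relevant, and give the probes independent values uniform in $\{1,2\}$. In market $g\in\{0,\dots,N\}$, the first $g$ groups have value $3$ and the others have value $0$. Let $\bar u_g$ be the expected average utility of the probes in market $g$. We show that $\bar u_g$ must fall substantially from $g=0$ to $g=N$, but can only fall slowly.

*Market $N$.* There are $B$ bidders of value $3$, so each copy given to a probe loses at least $1$ in welfare. By efficiency, at most $3\varepsilon B$ probes are served in expectation. Payments are nonnegative, so $\bar u_N\le6\varepsilon B/b$.

*Market $0$.* The optimum serves all anchors and all probes. So at most $3\varepsilon B$ probes are unserved in expectation.

Let $z_j$ indicate that probe $j$ would be served if she reported $1$. It is independent of her value, which equals $1$ with probability $1/2$. Hence $\sum_j\mathbb E[1-z_j]\le6\varepsilon B$.

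If probe $j$ has value $2$ and reports $1$, individual rationality guarantees her utility at least $z_j$. So $u_j\ge z_j$ whenever her value is $2$ and $\{j\}$ is deterred. This gives $\mathbb Eu_j\ge(\mathbb Ez_j-\delta)/2$, and therefore
$$\bar u_0-\bar u_N\ \ge\ \frac12-\frac\delta2-\frac{9\varepsilon B}b\ \ge\ \frac14.$$

*One step.* Let $I$ be group $g$, and let $J$ be any set of $k$ probes, so that $|I\cup J|\le t$. Move the value of $I$ from $0$ to $3$ along a grid of $e$ equal steps. Call a grid point *bad* if $I$ or $I\cup J$ is not deterred there. Each point is bad with probability at most $2\delta$.

If an endpoint is bad, we use $|F(1)-F(0)|\le2k$. Otherwise, we apply Lemma 5.1 to the points that are not bad, with $h=(1+\#\text{bad})/e$. Together these give
$$\frac1k\,\mathbb E|F(1)-F(0)|\le8\delta+\frac{3\,(1+2\delta(e+1))}e.$$
Let $e\to\infty$ and average over a partition of the probes into sets of size $k$. We obtain $|\bar u_g-\bar u_{g-1}|\le14\delta$.

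Thus $14N\delta\ge1/4$, so $N\ge1/(56\delta)>1$. The theorem follows from (5). ∎

### 5.3 Uniform Collusion Proofness Requires Supply $\widetilde\Omega(t\sqrt d/(\varepsilon\delta))$

Now let $d$ goods be relevant, and suppose $H\ge3d$. Draw the instance as follows.

- Draw $\mu_1,\dots,\mu_d$ independently and uniformly from $[0,1]$.
- Given $\mu$, draw independent bits $a_{g,\ell}$ with means $\mu_\ell$. Group $g$ has valuation $3a_g$.
- Independently, draw each probe's values uniformly from $[1,2]^d$.

Let $Q_\ell$ be the number of probes who receive good $\ell$, and let $q_\ell=1-Q_\ell/b\in[0,1]$. Let $\mathcal G$ be the event that the coins protect the realized profile.

Efficiency will force $q$ to estimate the groups' average demand. The next lemma shows that, on $\mathcal G$, this estimate does not depend on any one group.

**Lemma 5.3.** *For each group $g$, there is a vector $q^{(g)}\in[0,1]^d$ such that $q=q^{(g)}$ almost surely on $\mathcal G$, and $q^{(g)}$ is determined by the coins and the valuations outside group $g$.*

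*Proof.* Fix the coins, a probe $j$, and the values of the other probes. Fix two bit matrices $a$ and $a'$ that differ only in group $g$, and let $I$ be that group. Let $\Gamma$ be the set of vectors $w\in[1,2]^d$ for probe $j$ such that the profiles $(a,w)$ and $(a',w)$ are both protected.

Take $w\in\Gamma$. Because $(a,w)$ is protected, $I$ and $I\cup\{j\}$ are deterred at every point of the segment from $(a,w)$ to $(a',w)$. Lemma 5.1, with $h\to0$, gives $u_j(a,w)=u_j(a',w)$.

For $w\in\mathbb R^d$, define
$$\Phi(w)=\sup_{\tilde v_j}\big\{\langle w,x_j(a,\tilde v_j)\rangle-P_j(a,\tilde v_j)\big\},$$
where bundles are restricted to the relevant goods. Define $\Phi'$ in the same way for $a'$. Both functions are finite and convex.

On $\Gamma$, the coalition $\{j\}$ is deterred. So $\Phi(w)=u_j(a,w)$, and $x_j(a,w)$ is a subgradient of $\Phi$ at $w$. The same holds for $\Phi'$ and $a'$. Thus $\Phi=\Phi'$ on $\Gamma$, and their gradients agree almost everywhere on $\Gamma$. Probe $j$ therefore receives the same relevant goods at both profiles, for almost every $w\in\Gamma$.

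There are finitely many choices of $j$, $a$ and $a'$. By Fubini's theorem, almost surely all choices of $a_g$ that give a protected profile give the same $q$. Let $q^{(g)}$ be its value at the lexicographically first such choice, or $0$ if there is none. ∎

**Theorem 5.4.** *Let $H\ge3d$. If a mechanism is $(1-\varepsilon)$-efficient and uniformly $(t,\delta)$-collusion proof, then*
$$B\ge\frac{t\sqrt d}{2000\,\varepsilon\delta\sqrt{\ln(1/\delta)}}.$$

*Proof.* We bound the following correlation from both sides:
$$\Delta=\sum_{g=1}^N\mathbb E\Big[\mathbf 1_{\mathcal G}\,\big\langle q-\tfrac12\mathbf 1,\ a_g-\mu\big\rangle\Big].$$

*Efficiency makes $\Delta$ large.* Let $\bar a_\ell=\frac1N\sum_ga_{g,\ell}$ and $R_\ell=b(1-\bar a_\ell)$. Exactly $B-R_\ell$ bidders value good $\ell$ at $3$. The optimum serves all of them and the top $R_\ell$ probes.

Serving more probes displaces a bidder of value $3$ for each extra probe, whose value is at most $2$. Serving fewer forgoes at least $1$ per probe. So the loss on good $\ell$ is at least $|Q_\ell-R_\ell|=b\,|q_\ell-\bar a_\ell|$. By efficiency,
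$$\sum_\ell\mathbb E|q_\ell-\bar a_\ell|\le\frac{3\varepsilon dB}b\le\frac d{16}.$$

Under the uniform prior, $N\bar a_\ell$ is uniform on $\{0,\dots,N\}$, and $\mathbb E[\mu_\ell\mid a]=(N\bar a_\ell+1)/(N+2)$. Hence
$$c_\ell:=\mathbb E\Big[\sum_g(a_{g,\ell}-\mu_\ell)\,\Big|\,a\Big]=\frac{2N}{N+2}\Big(\bar a_\ell-\frac12\Big).$$
We have $|c_\ell|\le1$. Since $\mathrm{Var}(\bar a_\ell)=(N+2)/(12N)$, we also have $\mathbb E[c_\ell(\bar a_\ell-\frac12)]=\frac16$.

Given $a$, the pair $(q,\mathbf 1_{\mathcal G})$ is independent of $\mu$. Moreover, $\mathbf 1_{\mathcal G}(q_\ell-\frac12)$ differs from $\bar a_\ell-\frac12$ by at most $|q_\ell-\bar a_\ell|+\frac12\mathbf 1_{\mathcal G^c}$. Therefore
$$\Delta=\sum_\ell\mathbb E\big[c_\ell\,\mathbf 1_{\mathcal G}(q_\ell-\tfrac12)\big]\ \ge\ \frac d6-\frac d{16}-\frac{\delta d}2\ \ge\ \frac d{16}.$$

*Collusion proofness makes $\Delta$ small.* Let $Z_g=\langle q^{(g)}-\frac12\mathbf 1,\ a_g-\mu\rangle$. Given $\mu$ and $q^{(g)}$, this is a sum of $d$ independent mean-zero terms, each with range of length at most $1/2$. So $\mathbb EZ_g=0$, and Hoeffding's lemma gives $\mathbb Ee^{-\lambda Z_g}\le e^{\lambda^2d/32}$.

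By Lemma 5.3, the $g$th term of $\Delta$ equals $\mathbb E[\mathbf 1_{\mathcal G}Z_g]=\mathbb E[-\mathbf 1_{\mathcal G^c}Z_g]$. Let $\pi=\Pr[\mathcal G^c]\le\delta$. If $\pi=0$, the term vanishes. Otherwise, Jensen's inequality gives, for every $\lambda>0$,
$$\mathbb E[-Z_g\mid\mathcal G^c]\le\frac{\ln(1/\pi)}\lambda+\frac{\lambda d}{32}.$$
Optimizing $\lambda$ bounds the $g$th term by $\pi\sqrt{d\ln(1/\pi)/8}$. This is increasing in $\pi$ on $(0,\delta]$, so
$$\Delta\le N\delta\sqrt{d\ln(1/\delta)/8}.$$

Combining the two bounds,
$$N\ge\frac{\sqrt d}{\delta\sqrt{32\ln(1/\delta)}}>1.$$
The theorem follows from (5), since $288\sqrt{32}<2000$. ∎

## 6 Conclusion

In a large enough market, bidders with arbitrary combinatorial valuations can be served almost efficiently by a truthful auction in which, with high probability, no small coalition can gain anything. Up to logarithmic factors, the supply required for uniform protection is $t\sqrt d/(\varepsilon\delta)$. For identical items and for unit-demand bidders, the same rate is optimal under the original definition of Goldberg and Hartline.

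Three questions remain. First, we do not know whether the factor $\sqrt d$ is needed under Definition 3.2. Second, our auction enumerates subsets of bidders and uses rejection sampling in high dimension, and it would be useful to achieve a comparable supply bound with polynomially many demand queries. Third, our auction offers different prices to different bidders, so its guarantee does not cover coalitions that can exchange goods as well as money.
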